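\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[Homology of linkage spaces]{A short computation of the homology of linkage spaces in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Sch\"utz's theorems on the moduli space of polygons in $\R^d$ with prescribed side lengths, including his formula for the Poincar\'e polynomial when $d=5$. The argument uses one Morse function with isolated critical points and an exact sequence for its local models, and it needs no cellular chain complex. It also gives a closed formula for every odd $d$.
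\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the space $\M_d(\ell)$ of closed polygons in $\R^d$ with side lengths $\ell=(\ell_1,\ldots,\ell_n)$, taken up to orientation preserving isometry. Definitions are in Section \ref{defs}. Its Betti numbers were found by Farber and Sch\"utz \cite{FS} for $d=2$, and by Klyachko \cite{Kl} and Hausmann and Knutson \cite{HK} for $d=3$. For larger $d$ the space is in general singular, and the basic results are the following two theorems of Sch\"utz \cite[Thms.~1.1, 1.2 and 9.4]{S1}. We give a simpler proof of both.

\begin{theorem}\label{thmA}
Suppose that the length vector $\ell\in\R^n$ is generic and is realized by a polygon.
\begin{enumerate}
\item If $d\geq3$, then $\M_d(\ell)$ is $\left(\binom d2-2\right)$-connected.
\item There is a homeomorphism $\M_{n-1}(\ell)\cong S^{n(n-3)/2}$.
\item If $4\leq d\leq n-2$, then no closed manifold has the homotopy type of $\M_d(\ell)$.
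\end{enumerate}
\end{theorem}

The second theorem computes the Poincar\'e polynomial $P^\ell_d(t)$ of $\M_d(\ell)$ for $d=5$. It involves the numbers $a_i$ of Definition \ref{short}, which count short subsets. For $j\geq0$ put
\[
R_j(t)=1+t+\cdots+t^j,\qquad Q_{2j}=R_j^2,\qquad Q_{2j+1}=R_jR_{j+1},
\]
and let $R_j=Q_j=0$ for $j<0$.

\begin{theorem}\label{thmB}
With $\ell$ as above, put $m=\lfloor\frac{n+1}2\rfloor$ and $c_i=a_i-a_{n-2-i}$. Then $c_i\geq0$ for $0\leq i\leq m-2$, and
\[
P_5^\ell(t)=1+t^9\sum_{i=0}^{m-2}c_i\,\bigl(Q_{n-6-i}(t^4)-Q_{i-4}(t^4)\bigr).
\]
\end{theorem}

The only earlier proof known to us is the one in \cite{S1}. It writes $\M_d(\ell)$ as the quotient of the space of chains by $SO(d-1)$, and constructs a Morse--Bott function on that space by induction on $n$. The critical spheres are counted using the Betti numbers for $d=3$. Their contributions are then found from a cell decomposition indexed by symbolic matrices, whose boundary operator has to be determined with signs.

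We work instead on a manifold whose boundary is the space of chains. Its quotient $N$ can be built from a point, and also from $\M_d(\ell)$, by attaching cones modelled on $(\R^{d-1})^k/SO(d-1)$. Two observations then give Theorem \ref{thmB}. First, the rational cohomology of these cones can be read off from one exact sequence, by looking at the effect of changing the sign of a vector. Second, the restriction maps between the cones are onto when $d$ is odd, and this forces $H^*(N,\M_d(\ell);\Q)\to\tilde H^*(N;\Q)$ to be onto. The Poincar\'e polynomial is obtained by subtraction. The argument is the same for all odd $d$, and Theorem \ref{odd} gives a formula of the kind asked for in \cite[Rm.~9.5]{S1}.

Several ingredients are due to others. The bounding manifold and its Morse function are Hausmann's \cite{H1,H2}. They were applied to the cohomology of chain spaces in \cite{FHS}, and a closely related construction gives the Betti numbers for $d=3$ in \cite[\S4]{HK}. The bases of our cones are Kendall's shape spaces. Their homology is computed in \cite{KBCL}, where recursions in the number of points and the dimension also occur. For the quotients by the full orthogonal group, the action of reflections and the restriction maps have been determined by Botvinnik and Suciu \cite[Thm.~F]{BS}; Proposition \ref{rational} is the oriented counterpart of these statements. In Theorem \ref{thmA}(2) we follow \cite{S1} in doubling Schoenberg's convex body \cite{Sch}. We prove all that we need from these papers. Besides standard algebraic topology we quote only equivariant Morse theory, a fact on fundamental groups of orbit spaces and, for the inequality $c_i\geq0$, the Erd\H os--Ko--Rado theorem.

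Section \ref{defs} fixes notation, Section \ref{morse} treats the Morse function and Section \ref{cones} the exact sequence. Theorem \ref{thmA} is proved in Section \ref{conn}. Sections \ref{rat} and \ref{poin}, which do not depend on Section \ref{conn}, prove Theorem \ref{thmB}. A polynomial recursion is solved in the appendix.

\section{Length vectors and linkage spaces}\label{defs}

A \emph{length vector} is an $\ell\in\R^n$ with positive entries, and
\[
\M_d(\ell)=\Bigl\{z\in(S^{d-1})^n\Bigm|\sum_{i=1}^n\ell_iz_i=0\Bigr\}\Big/SO(d).
\]
The order of the entries is irrelevant, so we take $\ell_n$ to be a largest one.

\begin{definition}\label{short}
Call $J\subset\{1,\ldots,n\}$ \emph{short} if $\sum_{j\in J}\ell_j<\frac12\sum_{j=1}^n\ell_j$, and \emph{long} if the opposite strict inequality holds. We say that $\ell$ is \emph{generic} if each subset is short or long. Let $a_k$ be the number of $k$-element sets $I\subset\{1,\ldots,n-1\}$ for which $I\cup\{n\}$ is short.
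\end{definition}

From now on $d\geq2$, and $\ell$ is generic and realized by a polygon. Then $n\geq3$, and $a_0=1$ by the triangle inequality. As $\ell_n$ is largest, $a_k=0$ for $k\geq n-2$.

\begin{lemma}\label{ekr}
We have $c_i\geq0$ for $0\leq i\leq m-2$.
\end{lemma}

\begin{proof}
Among the long sets with $i+1$ elements, $\binom{n-1}i-a_i$ contain $n$. Passing to complements shows that $a_{n-2-i}$ do not. So there are $\binom{n-1}i-c_i$ of them, and any two intersect. The Erd\H os--Ko--Rado theorem \cite{EKR} states that for $2k\leq n$ a pairwise intersecting family of $k$-subsets of an $n$-set has at most $\binom{n-1}{k-1}$ members. Apply it with $k=i+1$.
\end{proof}

Put $r=d-1$ and write $\R^d=\R e\oplus\R^r$, where $e$ is a unit vector orthogonal to $\R^r$. Define
\[
\sigma:(S^{d-1})^{n-1}\to\R^d,\qquad\sigma(z)=\sum_{i=1}^{n-1}\ell_iz_i.
\]
The \emph{space of chains} is $\Ch_d(\ell)=\sigma^{-1}(-\ell_ne)$. Rotating $z_n$ to $e$ identifies $\M_d(\ell)$ with $\Ch_d(\ell)/SO(r)$. We abbreviate these spaces to $\Ch$ and $\M$.

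Cohomology has coefficients in a field, and $H_c^*$ denotes compact supports. Scalar products and determinants embed our orbit spaces as semialgebraic sets, so they can be triangulated.

\section{A Morse function on a manifold bounded by the chains}\label{morse}

Consider the compact $SO(r)$-space and the invariant function
\[
\V=\sigma^{-1}\{ue\mid u\leq-\ell_n\},\qquad f:\V\to\R,\quad f(z)=\langle\sigma(z),e\rangle.
\]
The next result is Hausmann's, see \cite[Thm.~3.2]{H1} and \cite[\S2]{H2}.

\begin{proposition}\label{hausmann}
The space $\V$ is a manifold of dimension $r(n-2)$ with boundary $\Ch$. The function $f$ has one critical point $p_I$ for each $I\subset\{1,\ldots,n-1\}$ with $I\cup\{n\}$ short, and no others. Each $p_I$ is an interior fixed point. Its tangent space is equivariantly isomorphic to $(\R^r)^{|I|}\oplus(\R^r)^{n-2-|I|}$ in such a way that the Hessian becomes $-|x|^2+|y|^2$.
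\end{proposition}

\begin{proof}
Let $z\in\V$. The image of $d\sigma_z$ is $z_1^\perp+\cdots+z_{n-1}^\perp$. If the $z_i$ are not all parallel, this is $\R^d$. Then $\V$ is a manifold of the stated kind near $z$, and $z$ is a regular point of $f$.

Otherwise $z_i=\varepsilon_ie$ with $\varepsilon_i=\pm1$. Put $I=\{i\mid\varepsilon_i=1\}$. By genericity the inequality $\sum\varepsilon_i\ell_i\leq-\ell_n$ is strict, and it says that $I\cup\{n\}$ is short. Near this point $p_I$ use the projections $x_i\in\R^r$ of the $z_i$ as coordinates. Then $\V$ is given by the linear equation $\sum\ell_ix_i=0$, and
\[
f=\sum\varepsilon_i\ell_i\sqrt{1-|x_i|^2}=f(p_I)-\frac12\sum\varepsilon_i\ell_i|x_i|^2+O(|x|^4).
\]
The form $\beta(u,v)=-\sum\varepsilon_i\ell_iu_iv_i$ on $\R^{n-1}$ has index $|I|$. The hyperplane $L=\{u\mid\sum\ell_iu_i=0\}$ is the $\beta$-orthogonal complement of $\varepsilon$, and $\beta(\varepsilon,\varepsilon)=-f(p_I)>0$. Hence $\beta|L$ is nondegenerate of index $|I|$. Diagonalizing it gives the required splitting of the tangent space $L\otimes\R^r$.
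\end{proof}

The Morse lemma and the handle attachment theorem hold equivariantly \cite[\S4]{W}. Here they say the following. Each $p_I$ has an equivariant chart, modelled on the above splitting, in which $f=f(p_I)-|x|^2+|y|^2$. If $a<b$ lie just below and just above a critical value, then $\{f\leq b\}$ equivariantly deformation retracts to the union of $\{f\leq a\}$ and the disjoint discs $\{y=0,\ f\geq a\}$ at the critical points of that level. If $[a,b]$ contains no critical value, it deformation retracts equivariantly to $\{f\leq a\}$. The same holds for $-f$.

Now pass to the quotients
\[
N=\V/SO(r),\qquad N^b=\{f\leq b\}/SO(r),\qquad Y_r^k=(\R^r)^k/SO(r).
\]
A disc in $(\R^r)^k$ becomes the closed cone over $S^{rk-1}/SO(r)$, which we call a \emph{cone of type $k$}. Its cohomology relative to its base is
\[
H^*(Y_r^k,Y_r^k-\{0\})=H_c^*(Y_r^k).
\]
The minimum of $f$ is attained only at $p_\emptyset$, and $\Ch$ is its top level set. Using first $f$ and then $-f$, we obtain the following.

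\begin{corollary}\label{build}
Up to homotopy, $N$ is obtained
\begin{enumerate}
\item from a point by attaching $a_k$ cones of type $k$ for each $k=1,\ldots,n-3$;
\item from $\M$ by attaching $a_k$ cones of type $n-2-k$ for each $k=0,\ldots,n-3$.
\end{enumerate}
The cones are attached along their bases in some order, and all have positive type.
\end{corollary}

\section{An exact sequence for the cones $Y_r^k$}\label{cones}

Let $r\geq2$ and $k\geq1$. Regard $Y_r^k$ as the closed subset of $Y_r^{k+1}$ on which the last vector is zero. If the last vector is not zero, we can rotate it to the positive first axis, whose stabilizer is $SO(r-1)$. Splitting off the first coordinates of the other $k$ vectors gives
\begin{equation}\label{complement}
Y_r^{k+1}-Y_r^k\;\cong\;(0,\infty)\times\R^k\times Y_{r-1}^k.
\end{equation}
So there is a long exact sequence
\begin{equation}\label{les}
\cdots\to H_c^{q-k-1}(Y_{r-1}^k)\to H_c^q(Y_r^{k+1})\xrightarrow{\rho}H_c^q(Y_r^k)\xrightarrow{\delta}H_c^{q-k}(Y_{r-1}^k)\to\cdots
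\end{equation}
All inductions using it start from the cases
\begin{equation}\label{start}
Y_1^k=\R^k,\qquad Y_r^1=[0,\infty)\quad(r\geq2).
\end{equation}
Recall that $H_c^*([0,\infty))=0$.

\begin{lemma}\label{vanish}
Let $r,k\geq1$. Over any field, $H_c^q(Y_r^k)=0$ if $k<r$ or $q<\binom{r+1}2$. Moreover $H_c^*(Y_r^r)$ is one-dimensional and lies in degree $\binom{r+1}2$.
\end{lemma}

\begin{proof}
This holds in the cases (\ref{start}), and we pass from $k$ to $k+1$ by (\ref{les}). If $k+1\leq r$, then $H_c^*(Y_r^k)=0$, so $H_c^q(Y_r^{k+1})\cong H_c^{q-k-1}(Y_{r-1}^k)$ and the claims follow. If $k+1>r$ and $q<\binom{r+1}2$, then $q-k-1<\binom r2$, so both neighbours of $H_c^q(Y_r^{k+1})$ vanish.
\end{proof}

\section{Connectivity and the failure of Poincar\'e duality}\label{conn}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
If a compact connected Lie group $G$ acts on a path connected space $X$, then $\pi_1(X)\to\pi_1(X/G)$ is onto \cite[Cor.~II.6.3]{Br}. As $r\geq2$, the base $S^{rk-1}/SO(r)$ is therefore simply connected for $k\geq2$, and it is a point for $k=1$. So attaching a cone of positive type changes neither $\pi_0$ nor $\pi_1$. By Corollary \ref{build}, first $N$ and then $\M$ is simply connected.

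By the same corollary and Lemma \ref{vanish}, $\tilde H^q(N)$ and $H^q(N,\M)$ vanish for $q<\binom d2$. Hence $\tilde H^q(\M)=0$ for $q\leq\binom d2-2$. This holds over every field, so the reduced integral homology vanishes in the same range, and the Hurewicz theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Here $r=n-2$. By Corollary \ref{build} and Lemma \ref{vanish}, $N$ is acyclic and $H^*(N,\M)\cong H_c^*(Y_r^r)$. So $\M$ has the cohomology of a sphere of dimension $\binom{n-1}2-1=n(n-3)/2$.

The vectors $z_1,\ldots,z_{n-1}\in\R^{n-1}$ are determined up to rotation by their Gram matrix $B$ and their determinant $u$. Thus
\[
\M\cong\{(B,u)\in K\times\R\mid u^2=\det B\},
\]
where $K$ is the compact convex set of positive semidefinite matrices satisfying the affine equations $B_{ii}=1$ and $\sum\ell_i\ell_jB_{ij}=\ell_n^2$. As $\M$ is not contractible, $\det$ is not identically zero on $K$. So this affine space meets the interior of the semidefinite cone, and $K$ is a disc whose boundary is $K\cap\{\det=0\}$. Hence $\M$ is the double of a disc. It is a sphere, and its cohomology gives the dimension.
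\end{proof}

For the last part we use the stratification by rank, compare \cite[\S2]{S2}.

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
Here $3\leq r\leq n-3$. Let $\Ch^{(j)}$ be the set of $z\in\Ch$ for which the projections of the $z_i$ to $\R^r$ span a subspace of dimension $j$. By genericity $j\geq1$. For $j\leq r-2$ this is a submanifold which fibres over the Grassmannian of $j$-planes in $\R^r$. The fibre is an open subset of $\Ch_{j+1}(\ell)$, of dimension $j(n-2)-1$, and $\Ch^{(j)}/SO(r)$ is its quotient by a free action of $O(j)$. So $\Ch^{(j)}$ has codimension $(r-j)(n-2-j)\geq6$ in $\Ch$, and its image in $\M$ has dimension
\[
D_j=j(n-2)-1-\binom j2.
\]
On the complement $\Ch^\circ$ of these submanifolds $SO(r)$ acts freely, so $\M^\circ=\Ch^\circ/SO(r)$ is a manifold of dimension $D=D_r$. Since $D_{j+1}-D_j=n-2-j\geq2$ for $j<r$, the compact set $\M-\M^\circ$ has dimension at most $D-4$. Together with Poincar\'e duality for $\M^\circ$ this gives
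\begin{equation}\label{dual}
H^q(\M;\Z/2)\cong H_c^q(\M^\circ;\Z/2)\cong H_{D-q}(\M^\circ;\Z/2)\qquad\text{for }q\geq D-2.
\end{equation}

The manifold $\V$ arises both from a point and from $\Ch$ by attaching cells of dimension at least $r\geq3$. So $\Ch$ is simply connected, and by general position so is $\Ch^\circ$. The homotopy sequence of the bundle $\Ch^\circ\to\M^\circ$ shows that $\M^\circ$ is simply connected and that $\pi_2(\M^\circ)$ maps onto $\pi_1(SO(r))=\Z/2$. Hence $H_2(\M^\circ;\Z/2)\neq0$.

By (\ref{dual}), a closed manifold homotopy equivalent to $\M$ would have dimension $D$ and non-zero $\Z/2$-cohomology in degree $D-2$. Poincar\'e duality would give $H_2(\M;\Z/2)\neq0$, contradicting part (1).
\end{proof}

\section{Rational cohomology of $Y_r^k$}\label{rat}

From here on the coefficients are $\Q$.

\begin{proposition}\label{rational}
Let $r,k\geq1$.
\begin{enumerate}
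\item Changing the sign of one vector acts on $H_c^*(Y_r^k)$ as $(-1)^r$.
\item If $r\geq3$ is odd, the map $\rho$ in (\ref{les}) is zero.
\item If $r=2s$, then $H_c^q(Y_r^k)=0$ unless $q\equiv s\bmod2$, and $\rho$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $k$ sign changes are conjugate under permutations of the vectors, so it suffices to treat the first one, $\tau$. The claim holds in the cases (\ref{start}). On the space (\ref{complement}), $\tau$ acts by a reflection of $\R^k$ and by $\tau$ on $Y_{r-1}^k$. By induction on $k$ it therefore acts as $(-1)^r$ on both $H_c^*(Y_r^{k+1}-Y_r^k)$ and $H_c^*(Y_r^k)$. Over $\Q$ the sequence (\ref{les}) splits into the two eigenspaces of the involution $\tau$, so the other eigenspace of $H_c^*(Y_r^{k+1})$ is zero.

(2) Changing the sign of the last vector acts as $-1$ on $H_c^*(Y_r^{k+1})$ and fixes $Y_r^k$ pointwise. So $\rho=-\rho$.

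(3) We use induction on $s$. First, $H_c^p(Y_{2s-1}^k)=0$ unless $p\equiv k+s-1\bmod2$. For $s=1$ this is clear from (\ref{start}). For $s>1$ it holds because, by (2), $\delta$ embeds this group in $H_c^{p-k}(Y_{2s-2}^k)$. Now take $r=2s$ in (\ref{les}). The first group displayed there vanishes unless $q\equiv s$, and by induction on $k$ so does $H_c^q(Y_{2s}^k)$. The last group vanishes when $q\equiv s$, so $\delta=0$.
\end{proof}

For $k\geq1$ put $y_{r,k}=\sum_q\dim H_c^q(Y_r^k)\,t^q$. By (\ref{start}) we have $y_{1,k}=t^k$, and $y_{r,1}=0$ for $r\geq2$. The proposition breaks (\ref{les}) into short exact sequences, so for $r\geq2$
\begin{equation}\label{rec}
t^{k+1}y_{r-1,k}=\begin{cases}y_{r,k+1}-y_{r,k}&\text{if $r$ is even,}\\ y_{r,k+1}+t\,y_{r,k}&\text{if $r$ is odd.}\end{cases}
\end{equation}
It is convenient to set $y_{r,0}=0$.

\section{Poincar\'e polynomials in odd dimensions}\label{poin}

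\begin{proposition}\label{onto}
If $d\geq3$ is odd, then $H^q(N,\M)\to H^q(N)$ is onto for all $q>0$.
\end{proposition}

\begin{proof}
We show that $H^q(N,\M)\to H^q(N^b)$ is onto for each regular value $b$ of $f$, by induction over the critical values. Just above the minimum, $N^b$ is contractible.

Let $a<b$ lie just below and just above a later critical value, and let $Z\subset N$ be the finite set of critical points on that level. By excision and the Morse charts, the restriction
\[
H^q(N,N-Z)\longrightarrow H^q(N^b,N^a)
\]
is the direct sum, over $p_I\in Z$, of the restrictions $H_c^q(Y_r^{n-2})\to H_c^q(Y_r^{|I|})$. Here $|I|\geq1$ and $r$ is even, so these maps are onto by Proposition \ref{rational}(3).

Let $u\in H^q(N^b)$. By induction we may subtract a class coming from $H^q(N,\M)$ and assume that $u$ vanishes on $N^a$. Then $u$ comes from $H^q(N^b,N^a)$, and hence from $H^q(N,N-Z)$. Since $\M\subset N-Z$, it comes from $H^q(N,\M)$.
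\end{proof}

For $j,s\geq0$ let
\[
\gb js=\prod_{i=1}^s\frac{1-t^{4(j+1-i)}}{1-t^{4i}}
\]
be the Gaussian binomial coefficient in $t^4$, which is zero for $j<s$. For $s,k\geq1$ put
\[
F_{s,k}=\gb{\lfloor k/2\rfloor}s+t^{2s}\gb{\lfloor(k-1)/2\rfloor}s,\qquad F_{s,0}=0.
\]

\begin{theorem}\label{odd}
If $d=2s+1\geq3$, then
\[
P_d^\ell(t)=1+t^{s(2s+1)-1}\sum_{i=0}^{m-2}c_i\,(F_{s,n-2-i}-F_{s,i}).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{rational}(3), all cones in Corollary \ref{build} have their relative cohomology in degrees of the same parity. So their contributions add up, and $\tilde H^*(N)$ and $H^*(N,\M)$ have Poincar\'e polynomials $\sum_ka_ky_{r,k}$ and $\sum_ka_ky_{r,n-2-k}$. By Proposition \ref{onto} the sequence
\[
0\to\tilde H^{q-1}(\M)\to H^q(N,\M)\to\tilde H^q(N)\to0
\]
is exact. Using $a_{n-2}=0$ and pairing the indices $i$ and $n-2-i$, we get
\[
t\,(P_d^\ell(t)-1)=\sum_{k=0}^{n-2}a_k\,(y_{r,n-2-k}-y_{r,k})=\sum_{i=0}^{m-2}c_i\,(y_{r,n-2-i}-y_{r,i}).
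\]
Finally $y_{2s,k}=t^{s(2s+1)}F_{s,k}$ by Lemma \ref{solve}.
\end{proof}

For $s=1$ this is the formula of \cite[Cor.~4.3]{HK}.

\begin{proof}[Proof of Theorem \ref{thmB}]
In view of Lemma \ref{ekr} and Theorem \ref{odd}, it remains to see that $F_{2,k}=Q_{k-4}(t^4)$. Both sides vanish for $k\leq2$. Let $j\geq1$ and evaluate all $R_i$ and $Q_i$ at $t^4$. Then $\gb j2=R_{j-1}R_{j-2}/R_1$ and $R_j+t^4R_{j-2}=R_1R_{j-1}$. Hence $F_{2,2j+1}=R_{j-1}R_{j-2}=Q_{2j-3}$ and $F_{2,2j+2}=R_{j-1}^2=Q_{2j-2}$.
\end{proof}

\appendix

\section{Solution of the recursion}

\begin{lemma}\label{solve}
Put $T_s=t^{s(2s+1)}$. Then $y_{2s,k}=T_sF_{s,k}$ for $s\geq1$, and for $s,j\geq0$
\[
y_{2s+1,2j+1}=T_s\,t^{2j+1}\gb js,\qquad y_{2s+1,2j+2}=T_s\,t^{2j+2s+2}\gb js.
\]
\end{lemma}

\begin{proof}
These expressions have the right values for $r=1$ and for $k=1$, so we need only check that they satisfy (\ref{rec}). For $r=2s+1$, the right side of (\ref{rec}) at $k=2j+1$ and at $k=2j+2$ is
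\[
T_s\,t^{2j+2}(1+t^{2s})\gb js\qquad\text{and}\qquad T_s\,t^{2j+3}\left(\gb{j+1}s+t^{2s}\gb js\right).
\]
In both cases this equals $t^{k+1}T_sF_{s,k}$, as required. For $r=2s$, equation (\ref{rec}) at $k=2j+1$ reads
\[
T_{s-1}\,t^{4j+3}\gb j{s-1}=T_s\left(\gb{j+1}s-\gb js\right),
\]
and at $k=2j+2$ it is the same equation multiplied by $t^{2s}$. Since $T_s=t^{4s-1}T_{s-1}$, this is Pascal's rule $\gb{j+1}s=\gb js+t^{4(j+1-s)}\gb j{s-1}$.
\end{proof}

\end{document}
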